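# Characterizing n-player mechanisms for scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Christodoulou, Koutsoupias and Vidali characterized the decisive truthful mechanisms for two unrelated machines. They conjectured that, for any number of machines, such mechanisms are assembled from affine minimizers and threshold mechanisms.

We prove a characterization of this form for all numbers of machines and tasks, for mechanisms that are *non-bossy*: no machine can change the allocation without changing its own set of tasks. Such a mechanism, if decisive, is a product of affine minimizers and single-task mechanisms. On positive inputs, a non-bossy truthful mechanism with bounded approximation ratio is task-independent. No continuity is assumed, and for two machines non-bossiness is automatic.

Without this hypothesis the conjecture fails for every $n\ge3$, and it cannot be rescued by restricting attention to good mechanisms. For $n\ge13$ we construct a truthful mechanism with the optimal approximation ratio $n$ in which every two tasks interact, and which is neither an affine minimizer nor a threshold mechanism.

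## 1 Introduction

In the scheduling problem of Nisan and Ronen [13], $m$ tasks are allocated to $n\ge2$ machines, the players. Player $i$ privately knows the time $t_{ij}$ that he needs for task $j$. A mechanism collects the declared times, pays the players, and chooses an allocation $a\in[n]^m$, where $a_j$ is the owner of task $j$. It is *truthful* if honest reporting is a dominant strategy. Its *approximation ratio* is the worst ratio, over positive inputs, of its makespan to the optimal makespan. All mechanisms here are deterministic, and we identify a mechanism with its allocation function $f$.

We reverse signs and call $v_{ij}=-t_{ij}$ a *bid*, writing $v_i(S)=\sum_{j\in S}v_{ij}$. In a truthful mechanism, player $i$ faces prices $p(S)$, possibly infinite, that depend only on the other players' bids. He receives a set that maximizes $v_i(S)-p(S)$. By a theorem of Saks and Yu [15], a mechanism on a convex domain is truthful exactly when it is *monotone*: if player $i$ changes his bid from $v_i$ to $v_i'$ and his set changes from $S$ to $S'$, then

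$$(v_i'-v_i)(S')\ \ge\ (v_i'-v_i)(S).\tag{1}$$

This condition concerns one player at a time. The central structural question is which mechanisms satisfy it for all players at once. There are two basic families.

- An *affine minimizer* has weights $\lambda_i>0$ and constants $\gamma_a$, and selects an allocation that maximizes $W(a)=\sum_j\lambda_{a_j}v_{a_jj}+\gamma_a$. VCG is the case $\lambda_i=1$, $\gamma_a=0$.
- A *threshold mechanism* gives task $j$ to player $i$ if $v_{ij}$ is above a threshold, and not if it is below. The threshold may depend on all bids of the other players. A special case is a *task-independent* mechanism, which allocates each task using only the bids for that task.

A mechanism is *locally decisive* if each player can obtain any set of tasks, whatever the others declare. We call it *decisive* if, whatever one player declares, the others can bring about any allocation. For two players both notions coincide with the decisiveness of Christodoulou, Koutsoupias and Vidali [5]. They characterized that case on real inputs and proposed the following extension.

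**Conjecture** ([5]). The tasks of a locally decisive truthful mechanism can be split into groups, each allocated by an affine minimizer or by a threshold mechanism.

In a mechanism of this form, what a player receives from a group does not depend on his own bids outside the group, apart from ties.

For bounded approximation ratio, the conjecture would leave only threshold mechanisms. This is true for two players [6]. For $n$ players it would explain the Nisan–Ronen bound of $n$ [3], since that bound is much easier to prove for threshold mechanisms [13].

With three or more players, a player may change the allocation of the others while keeping his own set. A mechanism in which this never happens is called *non-bossy* [16]. The following example shows why this matters.

*Example 1.* Let $n\ge3$ and $m=2$. Start with the affine minimizer that has unit weights, $\gamma_{(1,1)}=1$, and all other constants zero. Whenever some $k\ge2$ has $v_{k1}>v_{11}+1$, give task 1 instead to a player $k\ge2$ who maximizes $k(v_{k1}-v_{11}-1)$.

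In the modified region, player 1 never had task 1, and task 2 goes to a highest bidder. So player 1 is unaffected. A player $k\ge2$ is also unaffected, unless another player $l\ge2$ has $v_{l1}>v_{11}+1$, and then $k$ faces a separate threshold for each task. Hence the mechanism is truthful, and it is decisive in both senses.

Player 1's two tasks interact, so they must form one group, and the mechanism is not a threshold mechanism. It is not an affine minimizer either, because the boundary between players 2 and 3 depends on $v_{11}$.

Our first result shows that bossiness is the only obstacle for decisive mechanisms.

**Theorem 1.** *Let $f$ be a decisive, non-bossy, truthful mechanism on real inputs, with any numbers of players and tasks. Then the tasks can be partitioned into groups so that, up to ties, each group is allocated using only the bids for that group. A group of two or more tasks is allocated by an affine minimizer, and a group of one task by a decisive, non-bossy, truthful single-task mechanism.*

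*Conversely, every such product is decisive, non-bossy and truthful, provided that the affine minimizers break ties by a fixed order.*

"Up to ties" has the following meaning. On a large group, $f$ always selects a maximizer of $W$. On a single task, $f$ agrees with the single-task mechanism wherever the latter is locally constant, which excludes only a null set. For $n=2$, Theorem 1 is the main theorem of [5].

**Theorem 2.** *On positive inputs, every non-bossy truthful mechanism with bounded approximation ratio is task-independent up to ties.*

Example 1 has unbounded ratio, so one might hope that the conjecture holds for all mechanisms with a good ratio. It fails even for optimal ones.

**Theorem 3.** *For all $n\ge13$ and $m\ge2$ there is a truthful mechanism, decisive in both senses, with the following properties.*

1. *Its approximation ratio is at most $n$.*
2. *For every two tasks $j,j'$ there is a player whose receipt of $j$ depends on his own time for $j'$, for a nonempty open set of positive declarations of the others.*
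3. *It is not of the conjectured form, even on positive inputs and after any change on a null set.*

The ratio $n$ is the best possible when the number of tasks is unrestricted [3].

## 2 Related Work

Roberts [14] showed that on unrestricted domains with at least three outcomes, the onto truthful mechanisms are affine maximizers. Lavi, Mu'alem and Nisan [8] obtained versions for auction domains under an independence axiom. Nath and Sen [12] used non-bossiness for this purpose, for players with unrestricted values for their own allocations. Additive values are not covered by these theorems, as nonlinear task-independent mechanisms show.

For scheduling, the two-player characterizations are due to [5] and to Dobzinski and Sundararajan [6]. The two-task case was refined in [4]. Our Lemma 4 extends the constant-interaction lemma of [5] to $n$ players, and Lemma 5 follows their idea of reducing to Cauchy's equation. Lemma 3 is related to the description of non-bossy single-item auctions by Mishra and Quadir [10].

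The closest work on $n$ players is by Kovács and Vidali [7]. For two tasks, assuming local decisiveness, strong monotonicity and continuous payments, they obtain task-independent mechanisms and *player-grouping minimizers*. The latter give both tasks to a single group of players. With several groups they already fall outside the conjectured list, but they omit some allocations and have unbounded ratio. Our decisiveness assumption excludes them, so the two theorems are incomparable for two tasks. Theorem 1 allows any number of tasks and needs no continuity.

The lower bound $n$ was first proved for special classes, including additive and local mechanisms [13], strongly monotone mechanisms [11] and anonymous mechanisms [2]. Christodoulou, Koutsoupias and Kovács [3] proved it in general, without an $n$-player characterization.

The recent bound of $(n+1)/2$ for randomized mechanisms [1, 9, 17] also avoids a characterization. The proofs in [1, 9] establish forms of task independence for an averaged or limiting mechanism. Theorem 3 shows that an individual optimal mechanism need not even have additive prices.

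## 3 The characterization of non-bossy mechanisms for 2 tasks

Lemmas 1–3 hold for any number of tasks. In Lemmas 1–4 the bids range over an open interval, either $\mathbb R$ or $(-\infty,0)$. "Very high" and "very low" mean sufficiently close to an end of this interval.

A change of input *favours* an allocation $a$ if it weakly raises the entries $v_{a_jj}$ and weakly lowers all other entries. It *strictly favours* $a$ if all these changes are strict. A truthful mechanism is *strongly monotone* if (1) is strict whenever the allocation changes. Such a mechanism is non-bossy, and changing one player at a time gives:

> **(M)** If the outcome is $a$, it remains $a$ after any change that favours $a$.

We use decisiveness only through the following consequence:

> **(D)** Every allocation occurs at some input in which any one prescribed entry has any prescribed value.

**Lemma 1.** *For every non-bossy truthful $f$ there is a strongly monotone $f^+$ such that:*

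- *$f^+(v)$ is the outcome of $f$ at inputs arbitrarily close to $v$;*
- *if $f(v)=a$, then $f^+(v')=a$ whenever the change from $v$ to $v'$ strictly favours $a$.*

*In particular, $f^+$ inherits (D) and any bound on the approximation ratio.*

*Proof.* Let $T_if(v)$ be the limit of the outcome of $f$ when $(\epsilon,\epsilon^2,\dots,\epsilon^m)$ is added to $v_i$ and $\epsilon\downarrow0$. For small $\epsilon$, player $i$ receives the lexicographically first of his optimal sets at $v_i$. Non-bossiness then determines the whole allocation, so the limit exists.

The mechanism $T_if$ is strongly monotone for $i$. Indeed, if the allocation changes, then so does his set. Equality in (1) would make both sets optimal at both bids, contrary to the fixed tie-breaking order.

For any other player, monotonicity, non-bossiness and strong monotonicity compare just two inputs, so each passes to the limit. Thus $f^+=T_n\cdots T_1f$ is strongly monotone and has the first property.

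By (1) and non-bossiness, a change that strictly favours $a=f(v)$ preserves the outcome of $f$. The inputs so obtained form an open set, which gives the second property. □

In the rest of this section and in Lemmas 7 and 8, $f$ is strongly monotone and satisfies (D).

**Lemma 2.** *Let $J$ be a set of tasks and $c$ an allocation of the other tasks. There is a strongly monotone mechanism $f^c$ on $J$, satisfying (D), such that $f(v)=(b,c)$ implies $f^c(v_J)=b$. Moreover, there are bids $y$ for the other tasks such that $f(x,y)=(f^c(x),c)$ for all bids $x$ on $J$.*

*Proof.* For each allocation $b$ of $J$, choose an input $v^b$ with outcome $(b,c)$. Choose $y$ to favour $c$ at least as much as every $v^b$ does.

Suppose that $f(x,y)=(b,c')$. Change the bids on $J$ in favour of $b$, until they favour it at least as much as $v^b$ does. By (M) the outcome stays $(b,c')$. By (M) applied to $v^b$ it is also $(b,c)$. So $c'=c$, and we define $f^c(x)=b$.

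Now let $f(v)=(b,c)$. Choose $y'$ to favour $c$ at least as much as both $y$ and $v$ do. By (M), $f(v)=f(v_J,y')=f(v_J,y)$. Strong monotonicity and (D) for $f^c$ follow from the same properties of $f$. □

We call $f^c$ a *conditional mechanism*. Conditioning in two stages is the same as conditioning once.

Next consider a single task. Say that bid $x$ of player $i$ *beats* bid $y$ of player $k$ if $i$ wins at some input containing these two bids.

**Lemma 3.** *For a single task, there are nondecreasing thresholds $g_{ik}(y)$ such that bid $x$ of $i$ beats bid $y$ of $k$ when $x>g_{ik}(y)$, and is beaten by it when $x<g_{ik}(y)$. At every input, "beats" is a linear order on the players, with the winner on top.*

*Proof.* Two bids cannot beat each other. Otherwise, lower all other entries to their minimum over the two witnessing inputs; by (M), both players would win.

At least one bid beats the other. By (D), player $k$ wins somewhere with bid $y$. Change the bid of $i$ to $x$. Either $i$ now wins or, by non-bossiness, $k$ still does.

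By (D), bid $y$ beats some bid of $i$ and is beaten by another. Together with (M), this gives the thresholds.

Finally, suppose that three players form a cycle. Give all other players bids so low that one of the three beats them. Then every player is beaten, although the winner beats everybody. □

In particular, every bid beats all sufficiently low bids of the other players. On $\mathbb R$, the functions $g_{ik}$ are unbounded.

By Lemma 2, a player whose bid for a task is above his thresholds in all conditional single-task mechanisms receives that task. A player whose bid is below all of them does not. So every set is obtainable and all prices are finite. We normalize $p(\emptyset)=0$.

Now let $m=2$. Write $g^w_{ik}$ for the thresholds of task 1 conditional on player $w$ owning task 2. Write $h^w_{ik}$ for the thresholds of task 2 conditional on $w$ owning task 1. We abbreviate the prices as $p(1)$, $p(2)$, $p(12)$.

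**Lemma 4.** *For $k,l\ne i$, possibly with $k=l$, there is a constant $c_i(k,l)$ such that for all $y,z$,*

$$g^l_{ik}(y)-g^i_{ik}(y)\;=\;h^k_{il}(z)-h^i_{il}(z)\;=\;c_i(k,l).$$

*Proof.* Let $k$ bid $y$ for task 1 and let $l$ bid $z$ for task 2. Make all other entries outside row $i$ very low. Then task 1 goes to $i$ or $k$, and task 2 goes to $i$ or $l$.

If $i$ bids very low for task 2, it goes to $l$, so $p(1)=g^l_{ik}(y)$. If he bids very high for it, he receives it, so $p(12)-p(2)=g^i_{ik}(y)$. Likewise $p(2)=h^k_{il}(z)$ and $p(12)-p(1)=h^i_{il}(z)$.

Both differences therefore equal $p(1)+p(2)-p(12)$. The first depends only on $y$ and the second only on $z$, so they are constant. □

We call the numbers $c_i(k,l)$ the *interaction constants*. If they all vanish, no threshold depends on the owner of the other task.

From now on the bids range over $\mathbb R$. Write $i\equiv k$ if $i=k$, or if all the functions $g^w_{ik}$ and $h^w_{ik}$ are affine with one common positive slope. By Lemma 3, increasing affine thresholds satisfy $g^w_{ki}=(g^w_{ik})^{-1}$ and $g^w_{ir}=g^w_{ik}\circ g^w_{kr}$, and similarly for $h$. Hence $\equiv$ is an equivalence relation.

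**Lemma 5.** *If $c_k(i,l)\ne0$, then $i\equiv k\equiv l$.*

*Proof.* Let $\sigma$ be the sign of $c_k(i,l)$, and put $g=g^i_{ik}$ and $h=h^i_{ik}$. Fix a bid $u$ of $l$ for task 2. Let $U$ be the open interval between $h^k_{kl}(u)$ and $h^i_{kl}(u)$.

Let $k$ bid $(y,z)$ with $z\in U$, and let $i$ bid $x$ for task 1. Make all remaining entries very low. Each comparison below involves only two pairs $(y,z)$, so the same low entries serve for both.

*Case $\sigma=+1$.* For task 2, player $k$ beats $l$ if $k$ owns task 1, and loses to $l$ if $i$ owns it. The outcome is therefore $(k,k)$ or $(i,l)$. Reading off the prices of $i$ as in Lemma 4,

$$p(2)=h^k_{ik}(z),\qquad p(12)-p(2)=g(y).$$

If $l=i$, the outcome switches at $x=p(12)-u$. If $l\ne i$, it switches at $x=p(1)=p(12)-h^i_{il}(u)$.

*Case $\sigma=-1$.* Now the outcome is $(k,l)$ or $(i,k)$, and

$$p(12)-p(1)=h(z),\qquad p(12)-p(2)=g(y).$$

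If $l=i$, the outcome switches at $x=p(1)-p(2)+u$. If $l\ne i$, it switches at $x=p(1)$, and $p(2)=h^k_{il}(u)$.

In all cases the switching point is $g(y)+\sigma h(z)$ plus a number independent of $(y,z)$. Below that point $k$ receives $\{1,2\}$ in the first case and $\{1\}$ in the second. Above it he receives $\emptyset$ and $\{2\}$, respectively.

Choosing $x$ between two switching points and applying (1) to player $k$ gives, for $z,z'\in U$,

$$y+\sigma z<y'+\sigma z'\quad\Longrightarrow\quad g(y)+\sigma h(z)\le g(y')+\sigma h(z').$$

Thus an increment of $g$ over any interval is at least an increment of $h$ over any strictly shorter interval in $U$. The same holds with the roles of the two functions exchanged.

Each of these monotone functions has a point of continuity, so the other is continuous everywhere on its interval. Consequently, increments over intervals of equal small length coincide. It follows that $g$ is affine on $\mathbb R$ and that $h$ is affine on $U$ with the same slope. The slope is positive because $g$ is unbounded.

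Exchanging the two tasks, and $i$ with $l$, shows that $h^w_{lk}$ is increasing and affine on $\mathbb R$. So is its inverse $h^w_{kl}$. The intervals $U$ therefore cover $\mathbb R$ as $u$ varies, and $h$ is affine everywhere with the slope of $g$.

Lemma 4 now gives $i\equiv k$. By symmetry, $l\equiv k$. □

**Lemma 6.** *If some interaction constant is nonzero, there are weights $\lambda_i>0$ such that every $g^w_{ik}$ and $h^w_{ik}$ is affine with slope $\lambda_k/\lambda_i$.*

*Proof.* It suffices to show that all players are equivalent. Let $c_k(i,l)\ne0$, so that $i\equiv k$, and suppose that player $r$ is not equivalent to them. By Lemma 5, all constants $c_k(r,\cdot)$ and $c_i(r,\cdot)$ vanish. So $g_{kr}=g^w_{kr}$ and $g_{ir}=g^w_{ir}$ do not depend on $w$.

Fix a bid $y$ of $r$. By transitivity through $r$, a bid of $k$ above $g_{kr}(y)$ beats a bid of $i$ below $g_{ir}(y)$. The same holds with $i$ and $k$ exchanged. Since $g^w_{ki}$ is continuous,

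$$g^w_{ki}\big(g_{ir}(y)\big)=g_{kr}(y)\qquad\text{for every }w.$$

Taking $w=l$ and $w=k$ gives $c_k(i,l)=0$, a contradiction. □

## 4 The extension to many tasks

Call two tasks *linked* if some conditional mechanism on these two tasks has a nonzero interaction constant. The *groups* are the connected components of this relation.

Consider the thresholds of task $j$ conditional on an allocation of all other tasks. By Lemma 4, changing the owner of another task $j'$ shifts each threshold function by a constant. The shift is zero unless $j$ and $j'$ are linked. Hence the thresholds of $j$ do not depend on owners outside its group.

Fix a group $B$ with at least two tasks. By Lemma 6, linked tasks have the same slopes. So there are weights $\lambda_i>0$ such that, throughout $B$, the thresholds of $i$ against $k$ are affine with slope $\lambda_k/\lambda_i$.

**Lemma 7.** *There are constants $\gamma_b$, for $b\in[n]^B$, such that every conditional mechanism for a single task of $B$ maximizes*

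$$W(b)=\sum_{j\in B}\lambda_{b_j}v_{b_jj}+\gamma_b$$

*over the possible owners of that task.*

*Proof.* Suppose that $b$ and $b'$ differ only in task $j$, with owners $i$ and $k$. Using the threshold conditional on their common part, define the constant

$$\delta(b,b')=\lambda_ig_{ik}(y)-\lambda_ky,$$

and put $\delta(b,b)=0$. Composition of thresholds gives $\delta(b,b'')=\delta(b,b')+\delta(b',b'')$ whenever the three allocations differ only in $j$.

Start from the allocation that gives all of $B$ to player 1, and hand the tasks to their owners in $b$ one at a time. Let $\gamma_b$ be the sum of $\delta$ along this path. Lemma 4 with $i=1$ says precisely that exchanging two consecutive hand-overs preserves the sum. So the order is irrelevant.

Handing over $j$ last gives $\gamma_{b'}-\gamma_b=\delta(b,b')$. Thus $i$ beats $k$ whenever $W(b)>W(b')$. □

Lemma 7 shows that the outcome cannot be improved by moving one task. The next lemma upgrades this to global optimality.

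**Lemma 8.** *For every nonempty $J\subseteq B$, every conditional mechanism $F$ on $J$ maximizes $W$ over the allocations of $J$.*

*Proof.* We use induction on $|J|$. The case $|J|=1$ is Lemma 7, so let $|J|\ge2$.

Call a player *busy* in an allocation if he receives a task of $J$. Let $V_i$ be the maximum of $W$ over the allocations in which $i$ is busy. We first prove two facts.

- **(A)** If $i$ is busy in $F(v)$, then $W(F(v))=V_i$.
- **(B)** If a busy player $i$ changes his bid so that $V_i$ strictly increases, he stays busy.

Fix the other players' bids. Let $w(S)$ be the maximum of $W(b)-\lambda_iv_i(S)$ over the allocations $b$ that give $i$ exactly the set $S\subseteq J$. This number does not depend on $v_i$.

Take a nonempty $S\subsetneq J$ and a task $j'\in J\setminus S$. Let $i$ bid very high on $S$ and very low outside $S\cup\{j'\}$. He then receives some fixed $j\in S$. By Lemma 2 and the induction hypothesis, the outcome maximizes $W$ among the allocations that give $j$ to $i$.

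As $v_{ij'}$ rises, he therefore switches from $S$ to $S\cup\{j'\}$ at

$$p(S\cup\{j'\})-p(S)=\frac{w(S)-w(S\cup\{j'\})}{\lambda_i}.$$

It follows that $w(S)+\lambda_ip(S)$ has one value $\kappa$ for all nonempty $S$. Hence

$$\lambda_i\max_{S\ne\emptyset}\big(v_i(S)-p(S)\big)=V_i-\kappa.$$

This proves (B). It also shows that if $i$ receives $S\neq\emptyset$, then $\lambda_iv_i(S)+w(S)=V_i$. The outcome maximizes $W$ among the allocations that give him a fixed $j\in S$, so (A) follows.

Now suppose that $F(v)=a$ but $W(b)>W(a)$. By (A), no player is busy in both $a$ and $b$. Choose distinct $j,j'\in J$, put $i=a_j$ and $k=b_j$, and fix $\omega$ with $W(a)<\omega<W(b)$.

For a large $L$, lower to $-L$ all bids for $j$ except those of $i$ and $k$. By (M), the outcome remains $a$. Next let player $i$ lower $v_{ij}$ to $-L$ and raise $v_{ij'}$ until $V_i=\omega$. This is possible because $V_i$ is continuous and unbounded in $v_{ij'}$. By (B) and (A), the new outcome $a'$ has $W(a')=\omega$.

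The new value of $v_{ij'}$ is bounded above independently of $L$, because the allocation that gives $j'$ to $i$ and the rest of $J$ to $k$ has value at most $\omega$. So for large $L$, every allocation that does not give $j$ to $k$ has value below $\omega$. Hence $k$ is busy in $a'$.

But $b$ uses none of the changed entries. Therefore $V_k\ge W(b)>W(a')$, contradicting (A). □

*Proof of Theorem 1.* Apply the preceding lemmas to $f^+$. By Lemmas 2 and 8, its allocation of each large group maximizes the corresponding function $W$.

For a group $\{j\}$, all conditional mechanisms for $j$ have the same thresholds. Choose one of them. Wherever it is locally constant, its winner is strictly above all his thresholds, so $f^+$ gives him task $j$. The exceptional inputs form a null set: by (M), each line whose direction strictly favours a player meets the boundary of his winning region at most once.

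If $f(v)=a$, then $f^+$ selects $a$ at inputs arbitrarily close to $v$. Both conclusions therefore hold for $f$ as well.

For the converse, an affine minimizer with a fixed tie-breaking order is truthful and decisive. It is non-bossy because, once the set of player $i$ is fixed, the choice among allocations does not involve $v_i$. All three properties are preserved under products. □

*Proof of Theorem 2.* Let $r$ bound the ratio. Property (D) holds, since any allocation can be forced by making all its unused times more than $rm$ times larger than all its used times. This is compatible with prescribing any one entry. So Lemmas 1–4 apply with bids in $(-\infty,0)$.

Every conditional single-task mechanism of $f^+$ has ratio at most $r$. Indeed, by (M) we may let the times of the other tasks on their owners tend to zero without changing the outcome. Hence $ry\le g_{ik}(y)<0$, and all thresholds tend to zero as $y\uparrow0$.

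By Lemma 4, all interaction constants vanish. Every group is thus a single task, and we conclude as in Theorem 1. □

## 5 An optimal mechanism that is not a threshold mechanism

We begin with two tasks and at least 11 players. The idea is to modify a threshold mechanism by entry fees and entry bonuses. A fee makes a player drop tasks that he would otherwise take, and a bonus makes him pick up extra tasks. We arrange these in a closed cycle, so that every dropped task is picked up by exactly one player.

All conditions below involve finitely many linear inequalities. Until the end of the section we consider only *generic* inputs, which lie on none of the corresponding hyperplanes.

### 5.1 Fees and bonuses

Let $\sigma$ be a bounded open segment of slope $\pm1$ and width $\ell$ in a player's bid plane. A bid is *below* $\sigma$ if it arises from a point of $\sigma$ by strictly lowering the task-2 coordinate. It is *left of* $\sigma$ if it arises by strictly lowering the task-1 coordinate.

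We associate prices with $\sigma$, always with $p(\emptyset)=0$.

- For slope $-1$, let $(\theta_1,\theta_2)$ be the coordinatewise infimum of $\sigma$. A nonempty set $S$ costs $\sum_{j\in S}\theta_j+\ell$.
- For slope $+1$, let $(\theta_1,\theta_2)$ be the coordinatewise supremum of $\sigma$. A nonempty set $S$ costs $\sum_{j\in S}\theta_j-\ell$.

The player *claims* task $j$ if his bid for it exceeds $\theta_j$.

**Lemma 9.** *At these prices the player takes exactly the tasks that he claims, with the following exceptions.*

- *For slope $-1$, he drops task 1 when he is below $\sigma$, and drops task 2 when he is left of $\sigma$.*
- *For slope $+1$, he picks up task 1 when he is below $\sigma$, and picks up task 2 when he is left of $\sigma$. In these two regions he claims nothing.*

*Proof.* Translate so that $\theta=0$, and let the bid be $(x,y)$.

With a fee, he takes the claimed tasks if $\max(x,0)+\max(y,0)>\ell$, and nothing otherwise. So he drops task 1 exactly when $0<x<\ell$ and $x+y<\ell$.

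With a bonus, he takes exactly the claimed tasks if there are any. Otherwise he takes the task with the higher bid, provided that this bid exceeds $-\ell$. So he picks up task 1 exactly when $-\ell<x<0$ and $y<x$.

Task 2 is symmetric. □

### 5.2 A pair of players

Consider two players with bids $(x,y)$ and $(x',y')$. Put

$$L=x+y+x',\qquad L'=2x+x'-y',$$

$$Q=\{L=L'=0,\ |x|<1,\ |x'|<1\}.$$

All coordinates of points of $Q$ lie in $(-3,3)$. We define four open subsets of $\mathbb R^4$, called *phases*. Each is obtained from $Q$ by strictly lowering one coordinate of each player, by arbitrary amounts:

| Phase | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Lowered coordinates | $y,y'$ | $x,y'$ | $x,x'$ | $y,x'$ |

In phase 0 we have $L<0<L'$. In phase 2 we have $L'<L<0$, and in phase 3 we have $L<L'<0$. Thus **phases 0, 2 and 3 are pairwise disjoint**.

In passing from one phase to the next, cyclically, exactly one player changes which coordinate he lowers. We call him the *mover*. His partner leaves the same coordinate unlowered in both phases.

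Fix the partner's bid. Consider the points of $Q$ that agree with it in the unlowered coordinate and exceed it in the partner's other coordinate. They project to a bounded open segment $\sigma$ in the mover's plane, possibly empty. The equations $L=L'=0$ give its line:

| Move | Mover | Unlowered coordinate of partner | Line containing $\sigma$ | Slope |
|---|---|---|---|---|
| $0\to1$ | first | $x'$ | $x+y=-x'$ | $-1$ |
| $1\to2$ | second | $y$ | $x'+y'=-2y$ | $-1$ |
| $2\to3$ | first | $y'$ | $x-y=y'$ | $+1$ |
| $3\to0$ | second | $x$ | $x'-y'=-2x$ | $+1$ |

The following is immediate from the definitions.

> **(P)** For a move of slope $-1$, the pair is in the earlier phase exactly when the mover is below $\sigma$, and in the later phase exactly when he is left of $\sigma$. For a move of slope $+1$, "below" and "left of" are exchanged.

### 5.3 A cycle of five pairs

Take five pairs, numbered $0,\dots,4$, and twenty *steps*, numbered modulo 20. Pair $q$ makes its four moves, in order, at steps

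$$4q,\qquad 4q+2,\qquad 4q+7,\qquad 4q+13.$$

Each step contains exactly one move. Even steps have slope $-1$ and odd steps have slope $+1$. This schedule is only a way of indexing regions of the input space.

At each step, the schedule prescribes a phase for each of the four pairs that do not move. The table lists these phases for pairs $0,\dots,4$, with $*$ marking the moving pair. Adding 4 to the step shifts the word cyclically to the right.

| Step | Phases | Step | Phases | Step | Phases |
|---|---|---|---|---|---|
| 0 | `*0332` | 4 | `2*033` | 8 | `32*03` |
| 1 | `10*32` | 5 | `210*3` | 9 | `3210*` |
| 2 | `*0032` | 6 | `2*003` | 10 | `32*00` |
| 3 | `2003*` | 7 | `*2003` | 11 | `3*200` |

A step is *active* at an input if the four other pairs lie in their prescribed phases and the mover's segment $\sigma$ is nonempty. Activity does not depend on the mover's own bid. The mover of an active step claims tasks as in Section 5.1. Players with no active step claim nothing.

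**Lemma 10.** *No player is the mover of two active steps, and no task is claimed by two players.*

*Proof.* Say that two steps are *separated* if some pair has two different symbols from $\{0,2,3\}$ in their words. Separated steps cannot both be active.

By cyclic symmetry it suffices to compare steps 0–3 with steps 0–11. The table shows that:

- pair 2 separates step 0 from steps 2 and 3;
- pair 4 separates steps 0–2 from steps 4–7;
- pair 3 separates step 3 from steps 6 and 7;
- pair 3 separates steps 0–3 from steps 8–11.

The remaining cases are $\{0,1\},\{1,2\},\{2,3\},\{3,4\},\{1,3\},\{3,5\}$. Each consists of an odd step $\tau$ and another step $\tau'$ at distance at most 2.

The pair that moves at $\tau$ makes no other move within that distance. So the two movers are different, which proves the first assertion. Moreover, if $\tau'$ is active, this pair lies in the phase just before or just after its move at $\tau$. By (P) and Lemma 9, the mover of $\tau$ then claims nothing. □

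### 5.4 The mechanism

Besides the ten paired players there is a player 0, and there may be further players. Call task $j$ *open* if $v_{0j}>-4$ and every bid for $j$ is less than 4.

**Base allocation.** A task that is not open goes to its highest bidder. An open task goes to its claimant if there is one, and to player 0 otherwise.

This is well defined by Lemma 10. It is a threshold mechanism, with the following thresholds for task $j$.

- Let $i\ne0$. If another bid exceeds 4 or if $v_{0j}<-4$, his threshold is the highest other bid. Otherwise it is $\theta_j$ if he has an active step, and 4 if he has none.
- For player 0, if another bid exceeds 4, his threshold is the highest other bid. Otherwise it is 4 if the task is claimed. If it is not claimed, his threshold is the smaller of $-4$ and the highest other bid.

**Exchanges.** Let $D_\tau$ be the set of inputs at which all five pairs lie in the phases prescribed between steps $\tau$ and $\tau+1$. If both tasks are open, make the following change for every $\tau$ such that the input lies in $D_\tau$.

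- For even $\tau$, transfer task 2 from the mover of $\tau$ to the mover of $\tau+1$.
- For odd $\tau$, transfer task 1 from the mover of $\tau+1$ to the mover of $\tau$.

Formally, a transfer subtracts 1 from one allocation indicator and adds 1 to another.

**Lemma 11.** *The result is an allocation of both tasks. Every player receives an optimal set at prices that depend only on the other players' bids.*

*Proof.* Transfers preserve the sum of the indicators of each task. It suffices to show that each player's indicators describe an optimal set, since they are then 0 or 1.

Unpaired players take part in no transfer, so they face their base thresholds.

Let $i$ be a paired player. On every $D_\tau$, all bids of paired players are less than 3. So at such an input, both tasks are open exactly when

$$\text{all bids of unpaired players are less than }4,\quad\text{and}\quad v_{01},v_{02}>-4.\tag{2}$$

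Membership in $D_{\tau-1}$ or $D_\tau$ implies that step $\tau$ is active. Hence, if (2) fails or $i$ has no active step, he takes part in no transfer, whatever he bids. He then faces his base thresholds.

Otherwise he has exactly one active step $\tau$, with segment $\sigma$. All bids of the other paired players are less than 3, so his base thresholds are $\theta_1,\theta_2$. His transfers occur exactly on $D_{\tau-1}$ and $D_\tau$.

By (P), for even $\tau$ he loses task 1 exactly when he is below $\sigma$, and loses task 2 exactly when he is left of $\sigma$. For odd $\tau$ he gains those tasks in those regions. By Lemma 9, he receives an optimal set at the prices of $\sigma$.

Which case applies, and the segment $\sigma$ itself, do not depend on his own bid. □

We record two further properties. An open task always goes to a player whose bid for it lies in $(-4,4)$, while any other task goes to its highest bidder. Also, step 0 is active and (2) holds on a nonempty open set of bids of the players other than its mover. There the mover faces a positive fee, so whether he receives either task depends on his bid for the other.

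### 5.5 Proof of Theorem 3

Let $n\ge13$, and choose two unpaired players $s,s'$ other than player 0. Fix $0<\delta<1/4$ with

$$\frac{1+4\delta}{1-4\delta}\le1+\frac1{2n}.$$

Say that *the switch is on* if $t_{sj}>2t_{s'j}$ for every task $j$, and exactly two tasks satisfy $t_{s'j}>2$.

If the switch is off, use VCG. If it is on, allocate those two tasks by Section 5.4, using the rescaled bids $(1-t_{ij})/\delta$, and allocate all other tasks by VCG.

*Truthfulness.* Players other than $s$ and $s'$ cannot affect the switch. By Lemma 11, they satisfy (1) on generic inputs.

When the switch is on, $s$ and $s'$ have rescaled bids below $-4$ for the two selected tasks. If such a task is open, they receive it neither from our mechanism nor from VCG. If it is not open, it goes to its highest bidder. So $s$ and $s'$ always receive their VCG sets, and they too satisfy (1).

To define the mechanism at every input, fix a direction $d$ parallel to none of the exceptional hyperplanes. At input $t$, use the outcome at $t+\epsilon d$ for all sufficiently small $\epsilon>0$. Inequality (1) passes to this limit, so the mechanism is truthful by [15].

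*Decisiveness.* Every task goes to a player whose time is within $8\delta$ of the minimum. This gives both forms of decisiveness.

*Approximation ratio.* By continuity it suffices to consider generic positive inputs. With the switch off, the makespan is at most $\sum_j\min_it_{ij}\le n\cdot\mathrm{OPT}$.

With the switch on, every task takes at most $1+\frac1{2n}$ times its minimum time. Moreover, every task that an optimal schedule gives to $s$ has minimum time less than half its time on $s$. Hence $\sum_j\min_it_{ij}\le(n-\frac12)\,\mathrm{OPT}$, and the makespan is at most

$$\Big(1+\frac1{2n}\Big)\Big(n-\frac12\Big)\mathrm{OPT}<n\cdot\mathrm{OPT}.$$

*Interaction.* Any two tasks are selected by the switch on an open set of positive declarations. So property 2 follows from the last observation of Section 5.4. The dependence occurs on open sets of inputs, and therefore survives changes on a null set.

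It follows that a representation of the conjectured form would have a single group, and that this group cannot be allocated by a threshold mechanism.

It cannot be allocated by an affine minimizer either. Near $t=0$ our mechanism is VCG, which selects every allocation on an open set of arbitrarily small inputs. This forces all constants $\gamma_a$ to be equal. The affine minimizer would then be task-independent, contradicting property 2. □

## 6 Concluding remarks

For decisive mechanisms, the structure conjectured in [5] holds for all numbers of players and tasks under non-bossiness. Without that hypothesis it fails from three players on, and from thirteen players on it fails even for mechanisms with the optimal ratio.

We have not described all bossy mechanisms. Theorem 3 shows that such a description needs building blocks other than the two classical ones, even for bounded ratio.

The switch serves only to involve every pair of tasks and to reach the ratio $n$ exactly. With the rescaled bids, Section 5.4 alone gives a bounded-ratio mechanism that is not a threshold mechanism for every $n\ge11$. No such mechanism exists for $n=2$ [6]. The cases $3\le n\le10$ remain open.

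## References

1. G. Anastasiadis, G. Christodoulou, E. Koutsoupias, A. Kovács, C. Schecker. Tight bounds for fractional and randomized truthful scheduling. arXiv:2611.06642, 2026.
2. I. Ashlagi, S. Dobzinski, R. Lavi. Optimal lower bounds for anonymous scheduling mechanisms. *Mathematics of Operations Research* 37(2), 2012.
3. G. Christodoulou, E. Koutsoupias, A. Kovács. A proof of the Nisan-Ronen conjecture. STOC 2023. arXiv:2301.11905.
4. G. Christodoulou, E. Koutsoupias, A. Kovács. On the Nisan-Ronen conjecture for submodular valuations. STOC 2020. arXiv:1907.12733.
5. G. Christodoulou, E. Koutsoupias, A. Vidali. A characterization of 2-player mechanisms for scheduling. ESA 2008. arXiv:0807.3427.
6. S. Dobzinski, M. Sundararajan. On characterizations of truthful mechanisms for combinatorial auctions and scheduling. EC 2008.
7. A. Kovács, A. Vidali. A characterization of n-player strongly monotone scheduling mechanisms. IJCAI 2015.
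8. R. Lavi, A. Mu'alem, N. Nisan. Towards a characterization of truthful combinatorial auctions. FOCS 2003.
9. Y. Li. Sharp bounds for truthful-in-expectation scheduling. arXiv:2611.05134, 2026.
10. D. Mishra, A. Quadir. Non-bossy single object auctions. *Economic Theory Bulletin* 2, 2014.
11. A. Mu'alem, M. Schapira. Setting lower bounds on truthfulness. SODA 2007. arXiv:1507.08708.
12. S. Nath, A. Sen. Affine maximizers in domains with selfish valuations. *ACM Transactions on Economics and Computation* 3(4), 2015.
13. N. Nisan, A. Ronen. Algorithmic mechanism design. *Games and Economic Behavior* 35, 2001.
14. K. Roberts. The characterization of implementable choice rules. In *Aggregation and Revelation of Preferences*, 1979.
15. M. Saks, L. Yu. Weak monotonicity suffices for truthfulness on convex domains. EC 2005.
16. M. Satterthwaite, H. Sonnenschein. Strategy-proof allocation mechanisms at differentiable points. *Review of Economic Studies* 48, 1981.
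17. W. Wang, C. Xu, Y. Zhang. Tight analysis of randomized truthful scheduling: an $(m+1)/2$ lower bound. arXiv:2611.05142, 2026.
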